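\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\GA{{\mathfrak{A}}}
\def\GS{{\mathfrak{S}}}
\def\BF{{\mathbf{F}}}
\def\BG{{\mathbf{G}}}
\def\BM{{\mathbf{M}}}
\def\BS{{\mathbf{S}}}
\def\BT{{\mathbf{T}}}
\def\BZ{{\mathbf{Z}}}
\def\tH{{\tilde{H}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}

\title{Reflections in automizers from Burnside's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

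\section{Introduction}

Rouquier has shown that, in a finite simple group $H$ with
$H^2(H,\BF_p)=0$, the automizer of an abelian Sylow $p$-subgroup $P$ is an
extension of an irreducible reflection group, once outer $p'$-automorphisms
and field automorphisms are taken into account \cite{Rou}. This extends a
property of Chevalley groups due to Brou\'e, Malle and Michel \cite{BrMaMi}.

This note gives a more elementary proof of Rouquier's theorem.

\smallskip
For Chevalley groups, the proof in \cite{Rou} identifies $\Omega_1(P)$ with a
maximal eigenspace for a coset of the Weyl group. It then applies a positive
characteristic version of Lehrer--Springer theory \cite{LeSp}, which rests on
the invariant theory of reflection groups. The complex version of that theory
also underlies the later description of Sylow subgroups by Enguehard and
Michel \cite{EnMi}. For sporadic groups, \cite{Rou} identifies each reflection
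group in turn.

\smallskip
We use instead Burnside's normal complement theorem: a hyperplane of
$\Omega_1(P)$ is fixed by a reflection as soon as its centralizer is not
$p$-nilpotent (Proposition \ref{pr:mirrors}). In a Chevalley group, this
applies to every hyperplane cut out by a root, and irreducibility is then
inherited from the root system (Proposition \ref{pr:Chevalley}). In a sporadic
group, for $p$ odd and $P$ non-cyclic, it applies to every hyperplane. We need
no invariant theory, no eigenspaces and no list of complex reflection groups.

\smallskip
The argument is modelled on the classical construction of the reflections of a
Weyl group from centralizers of singular tori \cite[\S 13]{Bo}. As in
\cite{Rou}, we rely on the classification of finite simple groups, we divide
into cases following Gorenstein and Lyons \cite[(12.1)]{GoLy}, and we use
torsion primes to place $\Omega_1(P)$ in a torus. The short computations for
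alternating groups and for $\PSL_2$ are those of \cite{Rou}, written out.

\section{Notation and definitions}

We fix a prime $p$. For an abelian $p$-group $P$, we put
$\Omega_1(P)=\{x\in P\mid x^p=1\}$ and regard it as an $\BF_p$-vector space.
The {\em automizer} of a subgroup $P$ of a group $G$ is $N_G(P)/C_G(P)$.
When $G$ is finite and $P$ is an abelian Sylow $p$-subgroup, the automizer is
a $p'$-group, so it acts faithfully on $\Omega_1(P)$
\cite[Theorem 5.2.4]{Go}. We view it as a subgroup of
$\GL_{\BF_p}(\Omega_1(P))$.

A {\em reflection} of a finite-dimensional vector space is a linear
automorphism of finite order whose fixed points form a hyperplane. That
hyperplane is its {\em mirror}. The mirrors of a linear group are those of the
reflections it contains.

A finite group is {\em $p$-nilpotent} if it has a normal $p$-complement. This
property passes to subgroups and quotients. {\em Burnside's theorem} states
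that a finite group $G$ is $p$-nilpotent if $N_G(P)=C_G(P)$ for a Sylow
$p$-subgroup $P$ \cite[Theorem 7.4.3]{Go}.

\section{Main result and remarks}
\label{se:main}

Consider a finite simple group $H$ with a non-trivial abelian Sylow
$p$-subgroup $P$ and with $H^2(H,\BF_p)=0$. So $H$ is non-abelian and its Schur
multiplier has order prime to $p$. Let $\tH$ be the inverse image in $\Aut(H)$
of a Hall $p'$-subgroup of $\Out(H)$. Then $P$ is a Sylow $p$-subgroup of
$\tH$, and we write $E$ for its automizer in $\tH$.

\begin{thm}[Rouquier]
\label{th:main}
One can find
\begin{itemize}
\item a finite extension $K$ of $\BF_p$,
\item a $K$-vector space structure on $\Omega_1(P)$, given by an $\BF_p$-linear
isomorphism $K\otimes_{\BF_p}V\simeq\Omega_1(P)$ for some $\BF_p$-subspace $V$
of $\Omega_1(P)$,
\item subgroups $N\le\GL_K(\Omega_1(P))$ and $\Gamma\le\Aut(K)$
\end{itemize}
with the following properties: $E=N\rtimes\Gamma$ inside $\Aut(\Omega_1(P))$,
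and the normal subgroup $W$ of $N$ generated by the reflections in $N$ is
irreducible on $\Omega_1(P)$.
\end{thm}

The proof occupies \S\ref{se:proof}. It shows that $W$ is irreducible even
over $\BF_p$.

\smallskip
Suppose that some subgroup of $E$ is generated by $\BF_p$-linear reflections
and is irreducible on $\Omega_1(P)$. Then the theorem holds with $K=\BF_p$,
$V=\Omega_1(P)$, $N=E$ and $\Gamma=1$. When $P$ is cyclic, the trivial subgroup
will do.

\smallskip
When $P$ is not cyclic, one of the following holds:
\begin{itemize}
\item $p$ is odd and $H$ is of Lie type in characteristic $\ell\neq p$;
\item $p$ is odd and $H$ is alternating;
\item $H=\PSL_2(p^n)$;
\item $p=2$ and $P\simeq(\BZ/2)^3$;
\item $p$ is odd and $H$ is sporadic.
\end{itemize}
Indeed, for $p=2$, Walter's theorem \cite{Wa} says that $H$ is $\PSL_2(2^n)$,
or $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$, or a group of Janko--Ree type, in
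which case $P\simeq(\BZ/2)^3$. The second family is excluded, since its Schur
multipliers have even order. For $p$ odd, the list follows from the
classification, because a simple group of Lie type in characteristic $p$ has
abelian Sylow $p$-subgroups only in type $A_1$ (cf.\ \cite[\S 3.3]{GLS}).

\smallskip
The next proposition provides both the reflections and a test for
irreducibility.

\begin{prop}
\label{pr:mirrors}
Let $G$ be a finite group with a non-trivial abelian Sylow $p$-subgroup $P$.
Let $R$ be the subgroup of its automizer generated by the $\BF_p$-linear
reflections of $\Omega_1(P)$ that it contains.
\begin{enumerate}
\item If $L$ is a hyperplane of $\Omega_1(P)$ and $C_G(L)$ is not
$p$-nilpotent, then $L$ is a mirror of $R$.
\item If $R$ is reducible, then $\Omega_1(P)=A\oplus B$ for two non-zero
subspaces $A$ and $B$ such that every mirror of $R$ contains $A$ or $B$.
\end{enumerate}
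\end{prop}

\begin{proof}
(1) The group $P$ is a Sylow $p$-subgroup of $C_G(L)$. By Burnside's theorem,
some element of $C_G(L)$ normalizes $P$ without centralizing it. This element
acts non-trivially on $\Omega_1(P)$ and fixes $L$ pointwise, so it induces a
reflection with mirror $L$.

(2) As $R$ is a $p'$-group, Maschke's theorem gives $\Omega_1(P)=A\oplus B$
with $A$ and $B$ non-zero and $R$-stable. For a reflection $s\in R$, the space
$(s-1)A\oplus(s-1)B$ has dimension $1$. So $s$ is the identity on $A$ or on
$B$.
\end{proof}

\begin{rem}
For Chevalley groups, \cite[Proposition 4.1]{Rou} shows in addition that the
whole automizer in $\BG^F$ is generated by reflections. This is not part of
Theorem \ref{th:main}, and we neither use it nor reprove it.
\end{rem}

\section{Proof of Theorem \ref{th:main}}
\label{se:proof}

We assume that $P$ is not cyclic and take the five cases of \S\ref{se:main} in
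order.

\subsection{Chevalley groups}

Let $p$ be odd and let $k$ be an algebraic closure of $\BF_\ell$, where
$\ell\neq p$. A {\em Steinberg endomorphism} of an algebraic group over $k$ is
an endomorphism having a Frobenius endomorphism among its powers. Let $\BG$ be
a simple simply connected group over $k$, let $F$ be a Steinberg endomorphism
of $\BG$, and put $G=\BG^F$.

We use the following standard facts.
\begin{enumerate}
\item[(a)] Every elementary abelian $p$-subgroup of $\BG$ lies in a maximal
torus, unless $p$ is a torsion prime for $\BG$ \cite[Theorem 2.28]{St2}. The
only odd torsion primes are $3$, in types $F_4$, $E_6$, $E_7$, $E_8$, and $5$,
in type $E_8$.
\item[(b)] If $L$ is a subgroup of a maximal torus $\BT$, then
$C_\BG(L)^\circ$ is reductive, and it is generated by $\BT$ and the root
subgroups for the roots trivial on $L$ \cite[II.4.1]{SpSt}.
\item[(c)] A Steinberg endomorphism $F$ of a semisimple group lifts to the
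simply connected cover $\BS$, and $\BS^F$ is generated by $\ell$-elements
\cite[9.16 and 12.4]{St1}.
\end{enumerate}

\subsubsection{Tori and centralizers}

The first lemma is known (cf.\ the list in \cite[\S 3]{Rou}, taken from
\cite{GoLy}). We include the verification.

\begin{lemma}
\label{le:toral}
If $P$ is an abelian Sylow $p$-subgroup of $G$, then $\Omega_1(P)$ lies in a
maximal torus of $\BG$.
\end{lemma}

\begin{proof}
By (a), it suffices to find a non-abelian $p$-subgroup of $G$ when $p$ is a
torsion prime. The groups $\SL_p(q)$ with $p\mid q-1$ and $\SU_p(q)$ with
$p\mid q+1$ have one. It is generated by the matrix of a $p$-cycle and by
$\mathrm{diag}(1,\zeta,\ldots,\zeta^{p-1})$, where $\zeta$ has order $p$.

Now $G$ contains one of these groups, by the following standard inclusions
(cf.\ \cite[Table 5.1]{LSS}). For $p=3$, the groups $E_6(q)$, ${}^2E_6(q)$,
$E_7(q)$ and $E_8(q)$ contain $F_4(q)$, which contains $\SL_3(q)$ and
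$\SU_3(q)$. The group ${}^2F_4(q)$, where $q=2^{2m+1}\equiv-1\pmod 3$, contains
$\SU_3(q)$. For $p=5$, the group $E_8(q)$ contains $\SL_5(q)$, $\SU_5(q)$ and
$\SU_5(q^2)$, and $5$ divides one of $q-1$, $q+1$, $q^2+1$.
\end{proof}

\begin{lemma}
\label{le:central}
Let $\BM$ be a connected reductive group over $k$ with a Steinberg endomorphism
$F$. If $\BM^F$ is $p$-nilpotent, then its $p$-elements are central in $\BM$.
\end{lemma}

\begin{proof}
Let $\BS$ be the simply connected cover of $[\BM,\BM]$, endowed with the lift
of $F$, and let $Z$ be its centre, a finite group. The map $\BS\to\BM$ has
central kernel and induces an $F$-equivariant isomorphism of abstract groups
$\BS/Z\simeq\BM/Z(\BM)$.

By (c), $\BS^F$ is generated by $p'$-elements, so its image lies in the normal
$p$-complement of $\BM^F$. Hence a Sylow $p$-subgroup of $\BS^F$ is central,
and $\BS^F$ is $p$-nilpotent by Burnside's theorem. Being generated by
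$p'$-elements, $\BS^F$ is therefore a $p'$-group.

There is an exact sequence
$$1\to Z^F\to\BS^F\to(\BS/Z)^F\to Z/(F-1)Z,$$
whose last map is induced by $s\mapsto s^{-1}F(s)$. Since
$|Z/(F-1)Z|=|Z^F|$, the order of $(\BS/Z)^F$ divides that of $\BS^F$. So
$(\BM/Z(\BM))^F$ is a $p'$-group, and the $p$-elements of $\BM^F$ have trivial
image in it.
\end{proof}

\subsubsection{Roots and mirrors}

\begin{prop}
\label{pr:Chevalley}
Assume that $G$ has a non-trivial abelian Sylow $p$-subgroup $P$ and that $p$
does not divide $|Z(G)|$. Then the reflections in $N_G(P)/C_G(P)$ generate a
group $R$ that is irreducible on $\Omega_1(P)$.
\end{prop}

\begin{proof}
Put $\Omega=\Omega_1(P)$. By Lemma \ref{le:toral}, $\Omega$ lies in a maximal
torus $\BT$ of $\BG$, which need not be $F$-stable. Let $\Phi$ be the root
system of $\BG$ relative to $\BT$. The kernels of the roots intersect in
$Z(\BG)$, so no non-trivial element of $\Omega$ is killed by all roots.

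Let $\alpha$ be a root that is non-trivial on $\Omega$. The group
$\alpha(\Omega)\le k^\times$ has order $p$, so $L=\Omega\cap\ker\alpha$ is a
hyperplane of $\Omega$. The group $\BM=C_\BG(L)^\circ$ is $F$-stable. By (b),
it is reductive and contains $\Omega$ and the root subgroup for $\alpha$. The
latter is not centralized by $\Omega$, so $\BM^F$ is not $p$-nilpotent by Lemma
\ref{le:central}. Neither is $C_G(L)$, which contains $\BM^F$. By Proposition
\ref{pr:mirrors}(1), $L$ is a mirror of $R$.

Suppose that $R$ is reducible, and write $\Omega=A\oplus B$ as in Proposition
\ref{pr:mirrors}(2). By the previous paragraph, every root is trivial on $A$ or
on $B$. Let $\Psi$ be the set of roots that are non-trivial on $A$. This set is
not empty, and all elements of the lattice $\BZ\Psi$ are trivial on $B$.

Let $\gamma\in\Phi\setminus\Psi$ be non-orthogonal to some $\alpha\in\Psi$. As
$\gamma\neq\pm\alpha$, one of $\alpha+\gamma$ and $\alpha-\gamma$ is a root.
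That root agrees with $\alpha$ on $A$, so it lies in $\Psi$, whence
$\gamma\in\BZ\Psi$. Thus every root lies in $\BZ\Psi$ or is orthogonal to
$\BZ\Psi$. Since $\Phi$ is irreducible, we get $\Phi\subset\BZ\Psi$. So all
roots kill $B$, a contradiction.
\end{proof}

Now let $H$ be of Lie type in characteristic $\ell$. We regard $\Sp_4(2)'$,
$G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. Then,
unless $H$ is the Tits group, $H=G/Z(G)$ for a perfect group $G=\BG^F$ as
above. The centre $Z(G)$ is a quotient of the Schur multiplier of $H$, so it is
a $p'$-group. Hence $P$ is the isomorphic image of a Sylow $p$-subgroup of $G$,
whose automizer in $G$ becomes a subgroup of $E$. If $H$ is the Tits group, we
take $G={}^2F_4(2)=\Aut(H)=\tH$, which has trivial centre.

In both cases, Proposition \ref{pr:Chevalley} gives an irreducible subgroup of
$E$ generated by reflections, as required.

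\subsection{Alternating groups}

Let $H=\GA_n$ with $p$ odd. As $P$ is abelian, $n<p^2$, and $P$ has a basis
consisting of $m=\lfloor n/p\rfloor$ disjoint $p$-cycles. As $\Out(H)$ is a
$2$-group, $\tH$ contains $\GS_n$. So $E$ contains the monomial group
$\BF_p^\times\wr\GS_m$, which is generated by reflections. A non-zero stable
subspace contains a basis vector, as one sees by applying $s-1$ for a suitable
diagonal reflection $s$. It then contains all basis vectors, so the monomial
group is irreducible.

\subsection{$\PSL_2$}

Let $H=\PSL_2(K)$ with $K=\BF_{p^n}$. We have
$\Aut(H)=\PGL_2(K)\rtimes\Aut(K)$, and $|\PGL_2(K):H|$ is prime to $p$. So
$\tH=\PGL_2(K)\rtimes\Gamma$, where $\Gamma$ is the $p'$-part of the cyclic
group $\Aut(K)$. We identify $P$ with the group $K$ of translations of the
projective line. Its normalizer in $\tH$ consists of the maps
$z\mapsto a\sigma(z)+b$ with $a\in K^\times$, $b\in K$ and $\sigma\in\Gamma$.
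Hence $E=K^\times\rtimes\Gamma$.

We take $V=\BF_p$ and $N=K^\times$. Every non-trivial element of $N$ is a
reflection of the $K$-line $P$. So $W=K^\times$, which is transitive on the
non-zero vectors.

\subsection{${}^2G_2(q)$ and $J_1$}

We only use that $p=2$ and $P\simeq(\BZ/2)^3$. The group $E$ is a subgroup of
odd order of $\GL_3(2)$, so $|E|$ divides $21$. As $H$ is perfect, transfer
gives $P\cap Z(N_H(P))=1$ \cite[Theorem 7.4.4]{Go}, so $E$ fixes none of the
seven non-zero vectors. Therefore $|E|$ is $7$ or $21$, and $E$ has a normal
subgroup $N$ of order $7$.

The group $N$ is irreducible on $P$, so it spans a subfield $K\simeq\BF_8$ of
$\End(P)$, and $N=K^\times$. We identify $P$ with $K$ by choosing a non-zero
vector. Since $E$ normalizes $K$, it acts semilinearly. So
$E=K^\times\rtimes\Gamma$, where $\Gamma\le\Aut(K)$ is the stabilizer of $1$.
We conclude as for $\PSL_2$.

\subsection{Sporadic groups}

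We use the local data on sporadic groups in \cite[Tables 5.3]{GLS} and
\cite{Atl}. The sporadic groups with a non-cyclic abelian Sylow $p$-subgroup,
for $p$ odd, are those in the table below, together with $M_{22}$ and $O'N$ for
$p=3$. These last two are excluded, as $3$ divides the order of their Schur
multipliers. In all other cases $P\simeq(\BZ/p)^2$. The table gives
$C_H(L)/L$ for each conjugacy class of subgroups $L$ of order $p$.

$$\begin{array}{|c|c|c||c|c|c|}
\hline
p & H & C_H(L)/L & p & H & C_H(L)/L\\
\hline
3 & M_{11} & \GS_3 & 5 & Fi_{23} & \GS_7\\
3 & M_{23} & \GA_5 & 5 & Fi_{24}' & \GA_9\\
3 & HS & \GS_5 & 7 & Co_1 & \GA_7,\ \PSL_2(7)\\
5 & J_2 & \GA_5,\ D_{10} & 7 & Th & \PSL_2(7)\\
5 & Suz & \GA_6,\ \GA_5 & 7 & BM & 2.\PSL_3(4).2\\
5 & He & \GA_5 & 11 & M & M_{12}\\
5 & Fi_{22} & \GS_5 & & &\\
\hline
\end{array}$$

Each of these quotients is dihedral of order $2p$ or has a non-abelian
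composition factor of order divisible by $p$, so none is $p$-nilpotent. By
Proposition \ref{pr:mirrors}(1), all $p+1$ lines of $P$ are mirrors of
$N_H(P)/C_H(P)$. If its reflections generated a reducible group, there would be
at most two mirrors, by Proposition \ref{pr:mirrors}(2). So they generate an
irreducible subgroup of $E$. This completes the proof of Theorem
\ref{th:main}.\qed

\end{document}
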